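# Optimal Paths in Directed Random Weighted Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the length $\ell_{\rm opt}$ of the optimal path between two random nodes of a directed network of $N$ nodes in strong disorder, where the largest weight on a path dominates its cost. In undirected networks this path lies on the minimum spanning tree, and its length scales as $N^{1/3}$, or as $N^{(\lambda-3)/(\lambda-1)}$ for degree exponent $3<\lambda<4$. Directed networks have no such tree. For directed rank-one networks with a nonzero percolation threshold we prove that $\ell_{\rm opt}\sim N^{\nu_{\rm opt}}$ with $\nu_{\rm opt}=1/(1+1/\gamma_++1/\gamma_-)$. Here $\gamma_\pm$ are the tail indices, capped at 1, of the out- and in-degree of a node on a long path, and the two degrees may be dependent. For independent degrees with a common exponent $2<\lambda<3$ this gives $N^{(\lambda-2)/\lambda}$, so these networks are not small worlds in strong disorder. We also prove that the rescaled length converges in distribution, and we give a formula for the limit. Both results hold at finite disorder whenever the disorder strength is much larger than the path length. The undirected laws follow as a special case.

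## I. INTRODUCTION

The links of a communication or transport network usually carry unequal costs. The optimal path between two nodes minimizes the total cost, and its number of links $\ell_{\rm opt}$ can be far larger than the hopping distance. A standard model gives link $e$ the weight $\tau_e=\exp(ar_e)$, with independent uniform $r_e$. In the strong disorder limit $a\to\infty$, paths are compared by their largest $r_e$, then by the second largest, and so on [1]. The best path in this order is the min-max path, and we denote its length by $\ell_\infty$.

Braunstein *et al.* [2,3] argued from percolation theory that $\ell_\infty\sim N^{1/3}$ in Erdős–Rényi (ER) networks and in scale-free (SF) networks with $\lambda>4$, and that $\ell_\infty\sim N^{(\lambda-3)/(\lambda-1)}$ for $3<\lambda<4$. They also proposed that the rescaled length has a universal distribution, and that strong disorder sets in when $a\gg\ell_\infty$.

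The rigorous work on these exponents concerns the minimum spanning tree (MST). Its diameter is of order $N^{1/3}$ on the complete graph [4] and on rank-one graphs with finite third moment [5]. Scaling limits are known for the complete graph [6,7] and for random 3-regular graphs [8]. For rank-one graphs with $3<\lambda<4$, Bhamidi and Sen [9] proved Gromov–Hausdorff convergence of the MST. They note that this alone does not give the distance between typical nodes.

Many real networks, such as the Web and metabolic networks, are directed. Their min-max paths do not lie on a common tree, and there are two degree exponents. Schwartz *et al.* [10] computed the percolation exponents of directed SF networks, and critical strong components have been described for light-tailed degrees [11,12]. To our knowledge the length of the optimal path in directed SF networks has not been determined, even heuristically.

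Here we prove that

$$\nu_{\rm opt}=\frac1{1+1/\gamma_++1/\gamma_-},\tag{1}$$

where $\gamma_\pm$ are defined in Sec. II A. We also obtain the limit law of the length, and we show that $a\gg\ell_\infty$ suffices for strong disorder. When the in- and out-degree parameters of each node are equal, Eq. (1) reduces to the exponents of Refs. [2,3]. Our theorem then gives the limit law of typical MST distances in undirected networks as well.

Several ingredients come from earlier work. Exponential discovery times were used by Limic [13], and the encoding of Prim's algorithm by one walk by Broutin and Marckert [7]. Control of distances along a geometric sequence of percolation levels goes back to Ref. [4]. Our main tool is an exact formula for min-max paths, Eq. (13), in the spirit of spine decompositions of branching processes [14].

## II. ALGORITHMS

### A. Construction of the networks

Let $(X,Y)$ be a pair of positive random variables with law $P$, finite means and $\mathbb E[XY]=1$. Fix $c>1$. Each of the $N$ nodes receives an independent copy $(x_i,y_i)$, its *out-mass* and *in-mass*. Given the masses, the links $i\to j$, $i\ne j$, are present independently with probability $1-\exp(-cx_iy_j/N)$. This is the directed form of the Norros–Reittu model [15], and its percolation threshold is $p_c=1/c$. In the undirected form, $X=Y$ and each unordered pair is linked with this probability.

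Each link carries an independent *label* $r_e$, uniform on $(0,c)$, so the threshold lies at $r=1$. The min-max path $\mathcal P$ from $u$ to $v$ is the self-avoiding path such that, for every other such path $\mathcal P'$, the largest label in $\mathcal P\triangle\mathcal P'$ belongs to $\mathcal P'$. For a set of nodes $S$ we write $x(S)$ and $y(S)$ for its total masses.

A node on a long path is sampled from the probability law $\pi(dx,dy)=xy\,P(dx,dy)$. Put

$$\varphi(s,t)=\int(1-e^{-sx-ty})\,d\pi,\qquad \varphi_+(s)=\varphi(s,0),\qquad\varphi_-(t)=\varphi(0,t).\tag{2}$$

We assume that $\varphi_\pm$ are regularly varying at 0 with indices $\gamma_\pm\in(0,1]$. That is, $\varphi_\pm(bs)/\varphi_\pm(s)\to b^{\gamma_\pm}$ as $s\to0$. Define $\epsilon=\epsilon_N$, $s_N$, $t_N$ and $\ell_N$ by

$$\varphi_+(s_N)=\varphi_-(t_N)=\epsilon,\qquad N\epsilon s_Nt_N=1,\qquad \ell_N=1/\epsilon.\tag{3}$$

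Then $\ell_N$ is $N^{\nu_{\rm opt}}$ times a slowly varying function [16]. Since $\varphi_\pm$ are concave, $\ell_N=O(N^{1/3})$. Finally, let $\Phi_N(s,t)=\varphi(ss_N,tt_N)/\epsilon$.

**Theorem.** *Let $u\neq v$ be random nodes of the directed network, or of the undirected network with $X=Y$. The event $u\to v$, that some path leads from $u$ to $v$, has probability bounded away from zero. Conditionally on this event, the following hold as $N\to\infty$.*

*(i) Both $\ell_\infty/\ell_N$ and $\ell_N/\ell_\infty$ are tight.*

*(ii) If $\Phi_N\to\Phi$ pointwise, then $\ell_\infty/\ell_N$ converges in law to a variable $L_\Phi\in(0,\infty)$ with unbounded support. Its law depends only on $\Phi$. It is the weak limit, as $\Lambda\to\infty$, of the densities in Eq. (23).*

*(iii) Let $\tau_e=f_N(r_e)>0$, with $f_N'/f_N\ge a_N$ and $a_N/\ell_N\to\infty$. Then the path minimizing $\sum\tau_e$ equals $\mathcal P$ with probability tending to one.*

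The function $\Phi_N$ is the Laplace exponent of a two-dimensional compound Poisson process. Its marginals converge, since $\Phi_N(s,0)\to s^{\gamma_+}$ and $\Phi_N(0,t)\to t^{\gamma_-}$. Every subsequence therefore has a further one along which $\Phi_N$ converges locally uniformly to the exponent $\Phi$ of a subordinator. We prove (ii) along any such subsequence, and (i) follows.

### B. Ultrametric optimization and invasion

Until Sec. VI we use a Poisson version of the network. It consists of $u$, $v$ and a Poisson number, with mean $N$, of other nodes. The labels of the links from $i$ to $j$ form a Poisson process on $(0,\infty)$ with intensity $x_iy_j/N$. The event $u\to v$ now means that some path has all its labels below $c$.

Starting from $u$, repeatedly add the link of smallest label that leads from a discovered node to an undiscovered one. The path $\mathcal P$ from $u$ to $v$ in this invasion tree is the min-max path. Indeed, suppose that the largest label in $\mathcal P\triangle\mathcal P'$ is on $e\in\mathcal P$. When $e$ is added, it is the only link of $\mathcal P$ that leaves the discovered set. Some link of $\mathcal P'\setminus\mathcal P$ also leaves that set and has a smaller label, which contradicts the choice of $e$.

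### C. The clock of the invasion

Give each discovered node a *level*, initially 0, up to which its outgoing links have been examined. The nodes of lowest level are *active*. They raise their common level together, and any link to an undiscovered node that they reveal is added to the tree. We measure time by

$$t=\frac1N\sum_i x_i\cdot(\text{level of }i).\tag{4}$$

An active node $i$ then finds an undiscovered node $j$ at rate $y_jx_i/x(\text{active nodes})$. This has two consequences.

(a) The discovery times $T_j$ are independent exponential variables with rates $y_j$.

(b) Given the masses and the discovery times, which determine all levels, the parents are independent. Each is chosen among the active nodes with probability proportional to out-mass.

The same holds in the undirected network, where the invasion examines each link from one side only. Sections III–V therefore cover both cases.

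We ignore the outgoing links of $v$, so $T_v$ is independent of the rest of the invasion. For the nodes other than $u$ and $v$, the points $(T_j,x_j,y_j)$ form a Poisson process with intensity $Nye^{-yt}dt\,P(dx,dy)$. Those undiscovered at time $t$ form a Poisson process with intensity $Ne^{-yt}P(dx,dy)$, independent of the past. Let $A(t)=N^{-1}\sum_{T_j\le t}x_j$, the sum being over these other nodes.

A *$q$-period* is a maximal time interval during which the active level is below $q$. It begins with the discovery of a *root*, and its other nodes are descendants of the root through labels below $q$. Only its own nodes are active during it, and they all end at level $q$. Its total out-mass is therefore $N/q$ times its duration. A period that starts at time $t$ from a root of out-mass $w$ ends at

$$H(t,w,q)=\inf\{t'>t:\ q\,[w/N+A(t')-A(t)]<t'-t\}.\tag{5}$$

Let $I_q(t)$ be the time spent outside $q$-periods up to $t$. The quantity $N^{-1}\sum_i x_i(q-\text{level of }i)^+$ equals $q[x_u/N+A(t)]-t+I_q(t)$. It is nonnegative, and $I_q$ grows only when it vanishes. Hence

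$$I_q(t)=\sup_{t'\le t}\big(t'-q[x_u/N+A(t')]\big)^+.\tag{6}$$

## III. OPTIMAL PATH IN STRONG DISORDER AND PERCOLATION

### A. Fluctuations of the discovered mass

Write $\bar\varphi_\pm(s)=s^{-1}\int_0^s\varphi_\pm$. The exponential formula for Poisson processes gives

$$\mathbb E\,e^{-Ns[A(t')-A(t)]}=\exp\Big(-N\int_t^{t'}\!\!\int_0^s[1-\varphi(s',\theta)]\,ds'\,d\theta\Big).\tag{7}$$

We have $\varphi(s,\theta)\le\varphi_+(s)+\varphi_-(\theta)$. The maximal inequality for the resulting exponential supermartingale yields, for $s>0$ and real $w$,

$$\mathbb P\Big(\exists t'\ge t:\ A(t')-A(t)\le\int_t^{t'}[1-\bar\varphi_+(s)-\varphi_-(\theta)]\,d\theta-\frac wN\Big)\le e^{-sw}.\tag{8}$$

Define $Z_N(t)=Ns_N[A(tt_N)-tt_N]$. By Eqs. (3), (7) and (8), for $t\le R$,

$$\ln\mathbb E\,e^{-sZ_N(t)}=\int_0^t\!\!\int_0^s\Phi_N(s',\theta)\,ds'\,d\theta,\tag{9}$$

$$\mathbb P\Big(\inf_{t\le t'\le R}[Z_N(t')-Z_N(t)]\le-w\Big)\le C_{R,s}\,e^{-sw}.\tag{10}$$

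The increments of $Z_N$ are independent. By Eq. (9) they converge in law, and over short intervals they are uniformly small in probability. Aldous's tightness criterion [17] gives $Z_N\to Z$ in the Skorokhod topology. The limit has independent increments and no negative jumps, is almost surely continuous at each fixed time, and satisfies Eq. (9) with $\Phi$ in place of $\Phi_N$.

Differentiating at $s=0$ gives $\mathbb EZ(t)=-t^{1+\gamma_-}/(1+\gamma_-)$. Subadditivity of $\Phi$ gives $\mathbb Ee^{-[Z(t)-\mathbb EZ(t)]}\le e^t$, so $\mathbb E|Z(t)-\mathbb EZ(t)|\le2(t+1)$. Consequently

$$\liminf_{t\to\infty}Z(t)/t=-\infty\quad\text{almost surely}.\tag{11}$$

### B. Counting the paths in a period

Suppose that a $q$-period starts at time $U_0=t$ from a root of out-mass $x_0$, and let $V$ be its end. Consider the tree path from the root to a node $b$ of the period. Let $(x_j,y_j)$, $r_j$ and $U_j$, for $1\le j\le k$, be the masses, labels and discovery times along it. Let $i(j)$ be the largest index $i<j$ with $r_i>r_j$, or 0 if there is none.

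Between $U_{i(j)}$ and $U_j$ the active level is below $r_j$, because the next link of the path has not yet been found. Older nodes have level above $r_j$ and stay inactive. At time $U_j$, all nodes discovered from $U_{i(j)}$ onward have reached level $r_j$. If $A$ counts only the nodes off the path, it follows that

$$U_j=H\big(U_{i(j)},\,x_{i(j)}+\dots+x_{j-1},\,r_j\big),\qquad V=H(t,x_0+\dots+x_k,q).\tag{12}$$

Let $\mathbf E_k$ denote expectation when the $(x_j,y_j)$ have law $\pi$, the $r_j$ are uniform on $(0,q)$, and all are independent of each other and of $A$, with $U_j$ and $V$ given by Eq. (12). For any nonnegative function $F$ of these data,

$$\mathbb E\sum_b x_bF=x_0\sum_{k\ge0}q^k\,\mathbf E_k\Big[e^{-\sum_{j=1}^ky_jU_j}F\Big].\tag{13}$$

To prove this we use the Mecke formula [18]. It states that an expected sum over tuples of distinct Poisson points equals the integral, against the product intensity, of the expectation with those points added. Adding $k$ undiscovered nodes and $k$ links has intensity

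$$\prod_{j=1}^k e^{-y_jt}\,x_{j-1}y_j\,P(dx_j,dy_j)\,dr_j .$$

Run the invasion while ignoring all other links into the added nodes. The off-path nodes are discovered according to (a), and Eq. (12) holds. The added path belongs to the true tree exactly when, for each $j$, no ignored link into node $j$ is revealed before $U_j$. By Eq. (4) this has conditional probability $\prod_je^{-y_j(U_j-t)}$. Multiplying by $x_k$ gives Eq. (13).

Roots other than $u$ arrive with intensity $Nye^{-yt}P(dx,dy)\,dI_q(t)$. Weighted by their out-mass, they have intensity

$$Ne^{-yt}\,\pi(dx,dy)\,dI_q(t).\tag{14}$$

### C. The large period above the threshold

For $1<q\le c$, define $\theta_\pm(q)$ as the solution of $\frac12(\varphi_\pm+\bar\varphi_\pm)(\theta)=1-1/q$. The ratio $\bar\varphi_\pm/\varphi_\pm$ is continuous, is less than 1, and tends to $1/(1+\gamma_\pm)$ at 0. Hence there is a constant $\eta\in(0,1)$ such that

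$$\bar\varphi_\pm(\theta_\pm(q))\le(1-\eta)(1-1/q),\qquad\varphi_\pm(\theta_\pm(q))\ge(1+\eta)(1-1/q).\tag{15}$$

Fix $\Lambda>3/\eta$ and put $p=1+\Lambda\epsilon$. We always let $N\to\infty$ before $\Lambda\to\infty$. For large $N$, concavity and Eq. (15) give $\theta_-(p)\ge\Lambda t_N$.

Let $\mathcal G$ be the event that $A(t)>t[1-\bar\varphi_-(t)-\eta\Lambda\epsilon/2]$ for all $t\ge t_N$. Equation (8), with $s=s_N$ and $w=(\eta\Lambda/2-1)/s_N$, gives $\mathbb P(\mathcal G^c)\le e^{1-\eta\Lambda/2}$.

For $p\le q\le c$ we have $\Lambda\epsilon/2\le1-1/q$. On $\mathcal G$, Eq. (15) then implies $qA(t)>t$ throughout $[t_N,\theta_-(q)]$. By Eq. (4), **this interval lies in a single $q$-period**.

Take the levels $q_n=1+\Lambda\epsilon(1+\eta/2)^n$ while they are below $c$, and end with $q_{n_*}=c$. Put $\rho_n^\pm=1-\varphi_\pm(\theta_\pm(q_n))$. Equation (15) gives $q_{n+1}\rho_n^\pm\le1-\eta(q_n-1)/2$, so

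$$(q_{n+1}-q_n)\sum_{k\ge1}k\,(q_{n+1}\rho_n^\pm)^{k-1}\le b_n:=\frac2{\eta(q_n-1)},\qquad\sum_nb_n\le\frac C{\Lambda\epsilon}.\tag{16}$$

Here and in Sec. IV, $C$ does not depend on $\Lambda$ or $N$.

Let $\sigma_n$ be the first time $t\ge t_N$ at which the active level is at least $q_n$, and let $S_n$ be the set of nodes other than $v$ discovered by then. When $\sigma_n>t_N$, let $C_n$ be the node set of the $q_n$-period ending at $\sigma_n$, and let $u_n$ be its root. On $\mathcal G$ we have $\sigma_n\ge\theta_-(q_n)\ge\Lambda t_N$.

## IV. SCALING OF THE LENGTH OF THE OPTIMAL PATH IN STRONG DISORDER

We show that the parts of the path before and after $C_0$ are short. Tree distances are denoted by $d$.

### A. The beginning of the path

Call a period *long* if it lasts at least $t_N$. With $(X,Y)$ independent of $A$, set

$$\vartheta_q(t)=\mathbb E\big[Ye^{-tY}\mathbf 1\{H(t,X,q)\ge t+t_N\}\big].$$

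This function increases with $q$. It decreases with $t$, because the arrival intensity does. At most one long $q$-period can start in $(0,t_N]$, so

$$N\int_0^{t_N}\vartheta_q(t)\,d\,\mathbb EI_q(t)\le1.\tag{17}$$

On $\mathcal G$, either $u_n=u_{n+1}$, or $u_n$ is a descendant of $u_{n+1}$ with three properties. Its parent link has label at least $q_n$, it is discovered by time $t_N$, and its $q_n$-period is long. We count such descendants of a root $(t,x_0)$ by Eq. (13), with $q=q_{n+1}$ and

$$F=\frac k{x_k}\,\mathbf 1\{r_k\ge q_n,\ U_k\le t_N,\ H(U_k,x_k,q_n)\ge U_k+t_N\}.$$

Averaging over $(x_k,y_k)$ and over the arrivals after $U_k$ produces the factor $\vartheta_{q_n}(U_k)\le\vartheta_q(t)$.

Next put $w=x_1+\dots+x_{k-1}$. If $r_k\ge q_n$, every node discovered before $U_k$ has level at least $q_n$ at that time. Hence $A(U_k)-A(t)\le(U_k-t)/q_n-w/N$. For $s=\theta_+(q_n)$ and $\theta\le t_N$, Eq. (15) gives $1/q_n\le1-\bar\varphi_+(s)-\varphi_-(\theta)$. By Eq. (8), the event $U_k\le t_N$ therefore has probability at most $\mathbf E_ke^{-sw}=(\rho_n^+)^{k-1}$.

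The label constraint turns $q^k$ into $q^{k-1}(q_{n+1}-q_n)$. By Eq. (16), the root contributes at most $x_0\vartheta_q(t)b_n$. The root $u$ thus contributes at most $b_n\,\mathbb EX\,\mathbb EY$ on average. By Eqs. (14) and (17), all other roots together contribute at most $b_n$. Summing over $n$,

$$\mathbb E[d(u_{n_*},u_0);\mathcal G]\le C/(\Lambda\epsilon).\tag{18}$$

### B. The end of the path

After time $\sigma_n$, the nodes of $C_n$ share one level, which is the lowest in $S_n$. Suppose that $T_v>\sigma_n$, and let $v_n$ be the last ancestor of $v$ in $S_n$. By (b), given the masses and discovery times, $v_n$ is independent of the tree on $S_n$. It equals any given $j\in S_n$ with probability at most $x_j/x(C_n)$. Conditionally on $v_n\in C_n$, it is distributed in proportion to out-mass.

Let $D_n$ count the nodes of $\mathcal P$ discovered in $(\sigma_n,\sigma_{n+1}]$. Condition on the history up to $\sigma_n$, and assume $\sigma_n\ge\theta_-(q_n)$. Then $x(S_n)\le N\sigma_n$ and $x(C_{n+1})\ge N\sigma_n/(2c)$.

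A node $j$ discovered in this interval is reached from $S_n$ by a path of some length $k(j)$. The first link of that path was unexamined and has label in $[q_n,q_{n+1}]$. The other links have labels at most $q_{n+1}$. The undiscovered nodes have $\sum x_iy_i/N$ of mean $1-\varphi_-(\sigma_n)\le\rho_n^-$. Counting all such paths by the Mecke formula, we get

$$\mathbb E\sum_{j\in S_{n+1}\setminus S_n}x_j\,k(j)\le x(S_n)\,b_n .$$

Dividing by the lower bound on $x(C_{n+1})$, the case $T_v>\sigma_{n+1}$ contributes at most $2cb_n$ to $\mathbb ED_n$.

For the case $\sigma_n<T_v\le\sigma_{n+1}$, we count the paths ending at $v$ in the same way. Their contribution is at most $e^{-y_v\sigma_n}y_v\sigma_nb_n\le b_n$. Hence

$$\mathbb E\Big[\sum_nD_n;\mathcal G\Big]\le C/(\Lambda\epsilon).\tag{19}$$

By Eq. (4), $x(S_0\setminus C_0)\le Nt_N/p$, while $x(C_0)\ge N(\sigma_0-t_N)/p$. When $T_v>\sigma_0>t_N$, this gives

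$$\mathbb P(v_0\notin C_0\mid\text{masses and times})\le t_N/(\sigma_0-t_N).\tag{20}$$

On $\mathcal G$ this is at most $1/(\Lambda-1)$.

### C. Reduction to the middle of the path

By the law of large numbers, $A(t)\to t[1-\bar\varphi_-(t)]$ uniformly in $t$, in probability. Also $\sigma_n-q_n[x_u/N+A(\sigma_n)]=I_{q_n}(\sigma_n)\in[0,t_N]$. It follows that $\sigma_0\to0$, so $T_v>\sigma_0$ with high probability. It also follows that, on $\mathcal G$, $\sigma_{n_*}$ tends to the solution $\theta^*$ of $\bar\varphi_-(\theta^*)=1-1/c$.

Let $\mathcal S$ be the event that the first $c$-period lasts beyond $t_N$. On it, $u_{n_*}=u$. The event $u\to v$ says that $v$ is found during the first $c$-period. Since $\Lambda$ is arbitrary, this event differs from $\mathcal S\cap\{T_v<\theta^*\}$ by a set of probability $o(1)$.

Put $\delta=(1-1/c)/3$, and fix $s>0$ with $\bar\varphi_+(s)\le\delta$. Suppose that the first $c$-period ends at $t'\le t_N$. For large $N$,

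$$A(t')=\frac{t'}c-\frac{x_u}N\le\int_0^{t'}[1-\bar\varphi_+(s)-\varphi_-(\theta)]\,d\theta-\delta t'-\frac{x_u}N.$$

Let $\mathcal B_h$ be the event that this period lasts beyond $h/N$. For large $N$ we have $\mathcal S\subset\mathcal B_h$, and Eq. (8) gives

$$\mathbb P(\mathcal S)\ge1-\mathbb Ee^{-sX}>0,\qquad\mathbb P(\mathcal B_h\setminus\mathcal S)\le e^{-s\delta h}.\tag{21}$$

In particular, $\mathbb P(u\to v)$ stays bounded away from zero.

Set $v^*=v_0$ when $v_0\in C_0$. Otherwise draw $v^*$ afresh from $C_0$ in proportion to out-mass. Let $m=d(u_0,v^*)$, with $m=0$ if $C_0$ is undefined. By Sec. IV B, the triple $(m,\sigma_0,\mathbf 1_{\mathcal S})$ is independent of $T_v$. On $\mathcal G\cap\{u\to v,\ T_v>\sigma_0,\ v_0\in C_0\}$ we have

$$\ell_\infty=d(u,u_0)+m+\sum_nD_n.$$

Let $\chi(t)=\min\{1,(t-2)^+\}$, so that $\chi(\sigma_0/t_N)=1$ on $\mathcal G$. Equations (18)–(20) now show that, for every 1-Lipschitz $g$ with $|g|\le1$,

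$$\limsup_{N\to\infty}\Big|\,\mathbb E[g(\epsilon\ell_\infty)\mid u\to v]-\mathbb E[g(\epsilon m)\chi(\sigma_0/t_N)\mid\mathcal S]\,\Big|\le C/\Lambda.\tag{22}$$

## V. SCALING OF THE OPTIMAL-PATH-LENGTH DISTRIBUTION

In this section $q=p$, and constants may depend on $\Lambda$.

### A. The limiting density

Take three independent objects:

- the process $Z$;
- a subordinator $(\xi,\zeta)$ with $\mathbb Ee^{-s\xi(z)-t\zeta(z)}=e^{-z\Phi(s,t)}$;
- a unit-rate Poisson process $\Pi$ of points $(z',\mu)$ in $(0,\infty)\times(-\infty,\Lambda)$.

Since $\Phi(s,0)$ is unbounded, $\xi$ is strictly increasing. Define

$$\hat H(t,w,\mu)=\inf\{t'>t:\ w+Z(t')-Z(t)+\mu(t'-t)<0\},$$

which is finite by Eq. (11).

Fix $t\in[0,1]$ and $z>0$. Put $\hat V=\hat H(t,\xi(z),\Lambda)$ and $\hat U(0)=t$. For $(z',\mu)\in\Pi$, let $z''$ be the position of the last earlier point of height above $\mu$, or 0 if there is none. Set

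$$\hat U(z')=\hat H\big(\hat U(z''),\,\xi(z')-\xi(z''),\,\mu\big).$$

Each value is obtained in finitely many steps.

Let $J_K$ be the $d\zeta$-integral over $[0,z]$ of the step function that equals $\hat U$ at the last point of height above $-K$, and equals $t$ before the first such point. We shall see that $\hat U$ is nondecreasing and at most $\hat V$. Thus $J_K$ increases to a finite limit $J$ as $K\to\infty$. With $\mathcal I(t)=\mathbb E\sup_{t'\le t}[-Z(t')-\Lambda t']$, define

$$\psi_\Lambda(z)=e^{\Lambda z}\int_0^1\mathbb E\Big[e^{-J}\,\frac{\chi(\hat V)}{\hat V-t}\Big]\,d\mathcal I(t).\tag{23}$$

This function depends only on $\Phi$ and $\Lambda$.

### B. Convergence of the path formula

Fix $x_0$. Start the period at time $t^{(N)}t_N$, where $t^{(N)}\to t$ in $[0,1]$, and take $k=\lfloor z/\epsilon\rfloor$. We claim that for almost every $z$, under $\mathbf E_k$,

$$\Big(\sum_jy_jU_j,\ V/t_N\Big)\to(J,\hat V)\quad\text{in law}.\tag{24}$$

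The partial sums of $(s_Nx_j,t_Ny_j)$, with $j$ rescaled by $\epsilon$, converge to $(\xi,\zeta)$, because $(1-\epsilon\Phi_N)^{z/\epsilon}\to e^{-z\Phi}$ [17]. The points $(\epsilon j,(r_j-1)/\epsilon)$ converge to $\Pi$, and $Z_N\to Z$. By Skorokhod representation we may take all three limits to be almost sure. By Eq. (3),

$$\frac{H(tt_N,w/s_N,1+\mu\epsilon)}{t_N}=\inf\{t'>t:(1+\mu\epsilon)[w+Z_N(t')-Z_N(t)]+\mu(t'-t)<0\}.$$

Suppose that $Z$ is continuous at $t$, and that $w>0$ is a continuity point of the nondecreasing function $\hat H(t,\cdot,\mu)$. Then the last expression converges to $\hat H(t,w,\mu)$ along any convergent sequence of arguments. Indeed, the function in the definition of $\hat H$ is at least $\delta$ before time $\hat H(t,w-\delta,\mu)$, and it is negative at continuity points arbitrarily soon after $\hat H(t,w,\mu)$. Moreover, $Z$ is continuous at $\hat H(t,w,\mu)$, since it has no negative jumps. The argument can therefore be iterated.

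The continuity condition on $w$ holds almost surely at every point of $\Pi$. To see this, add a point $(z',\mu)$ to $\Pi$. For fixed $\mu$ and $z'\le z$ there are finitely many possible predecessors $z''$, and $\hat U(z'')$ does not depend on the added point. A monotone function has countably many discontinuities and $\xi$ is strictly increasing, so only countably many $z'$ are bad. The Mecke formula gives the assertion. The same countability and Fubini's theorem give the condition for $\hat V$, for almost every $z$.

Thus $V/t_N\to\hat V$, and by induction $U_j/t_N$ converges to $\hat U$ at every index with $r_j>1-K\epsilon$. This also shows that $\hat U$ is nondecreasing and at most $\hat V$. Let $j_K$ be the last such index not exceeding $j$, or 0 if there is none. Then $\sum_jy_jU_{j_K}\to J_K$.

It remains to bound $\sum_jt_Ny_j\Delta_j$, where $\Delta_j=(U_j-U_{j_K})/t_N$. Since $\Delta_j$ is independent of $(x_j,y_j)$, for every $R$ we have

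$$\mathbf E_k\Big[1-e^{-\sum_jt_Ny_j\min(\Delta_j,R)}\Big]\le\epsilon\sum_j\mathbf E_k\,\Phi_N\big(0,\min(\Delta_j,R)\big).$$

By monotonicity of the $U_j$, the sum $\epsilon\sum_j\Delta_j$ is at most $V/t_N$ times $\epsilon$ times the longest run of labels below $1-K\epsilon$. This tends to zero in probability as $N\to\infty$ and then $K\to\infty$. Hence so does the right-hand side above. Since $\Delta_j\le V/t_N$ and $V/t_N$ is tight, the truncation at $R$ can be removed. This proves Eq. (24).

### C. Long paths are rare

Uniformly in $x_0$, in $k$ and in starting times up to $t_N$, for large $N$,

$$p^k\,\mathbf E_k\,e^{-\sum_jy_jU_j}\le Ce^{-\epsilon k}.\tag{25}$$

Put $K=3(\Lambda+1)$ and $i=\lfloor k/3\rfloor$. Choose $R>1$ and $s$ with $R^{\gamma_-}>K$ and $s^{\gamma_+}>K$. We distinguish three cases.

1. If $U_{2i}>Rt_N$, the integrand is at most $\exp(-Rt_N\sum_{j>2i}y_j)$, whose mean is at most $(1-K\epsilon)^i$.
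2. The probability that no $j\in(i,2i]$ has $r_j>1-K\epsilon$ is at most $(1-K\epsilon)^i$.
3. Otherwise some such $j$ has $U_j\le Rt_N$. At that time all earlier nodes have level above $1-K\epsilon$. By Eq. (4), the increment of $Z_N$ from $U_0/t_N$ to $U_j/t_N$ is at most $2KR-s_N(x_1+\dots+x_i)$. By Eq. (10), this has probability at most $C(1-K\epsilon)^i$.

Since $p^k\le e^{\Lambda\epsilon k}$, Eq. (25) follows.

### D. The limit law

Let $g$ be bounded and continuous. The variable $g(\epsilon m)\chi(\sigma_0/t_N)$ can be written as a sum over all $p$-periods that start by time $t_N$, since $\chi$ vanishes for all but the one containing $t_N$.

A period that starts at $tt_N$ and ends at $V$ has out-mass $N(V-tt_N)/p$. By Eqs. (3) and (13), a root $(tt_N,x_0)$ therefore contributes $s_Nx_0\Psi_N(t,x_0)$ on average, where

$$\Psi_N(t,x_0)=\epsilon\sum_{k\ge0}p^{k+1}g(\epsilon k)\,\mathbf E_k\Big[e^{-\sum_jy_jU_j}\,\frac{\chi(V/t_N)}{V/t_N-t}\Big].$$

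By Eq. (25), $\Psi_N$ is uniformly bounded. By Eq. (24) and dominated convergence,

$$\Psi_N(t^{(N)},x_0)\to\Psi(t):=\int_0^\infty g(z)\,e^{\Lambda z}\,\mathbb E\Big[e^{-J}\frac{\chi(\hat V)}{\hat V-t}\Big]dz$$

whenever $t^{(N)}\to t$. Hence $\Psi$ is continuous, and $\int e^{-y_0tt_N}\Psi_N(t,x_0)\,\pi(dx_0,dy_0)\to\Psi(t)$ uniformly on $[0,1]$.

Now restrict to $\mathcal B_h$. The root $u$ and the roots arriving before time $h/N$ contribute $O(s_N)$. For later roots, $\mathcal B_h$ is determined by the past. By Eq. (14), we must therefore integrate $\Psi$ against the measure with distribution function $\mathbb E[Ns_NI_p(tt_N);\mathcal B_h]$. By Eq. (6),

$$Ns_NI_p(tt_N)=\sup_{t'\le t}\big[-pZ_N(t')-\Lambda t'-ps_Nx_u\big]^+.$$

These variables are uniformly integrable by Eq. (10). They are asymptotically independent of $\mathcal B_h$, because the history up to $h/N$ changes them by $o(1)$ in probability. The distribution function thus equals $\mathbb P(\mathcal B_h)\mathcal I(t)+o(1)$. Letting $h\to\infty$ and using Eq. (21), we obtain

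$$\mathbb E[g(\epsilon m)\chi(\sigma_0/t_N)\mid\mathcal S]\to\int_0^\infty g\,\psi_\Lambda\,dz.\tag{26}$$

By Eqs. (22) and (26), the measures $\psi_\Lambda dz$ form a Cauchy family in the bounded-Lipschitz metric, and their masses tend to 1. They converge to a probability law on $[0,\infty)$, that of $L_\Phi$, and $\epsilon\ell_\infty\to L_\Phi$ in law.

Except on an event of probability $O(1/\Lambda)$ we have $\ell_\infty\ge m$. Since $\psi_\Lambda dz$ has no atom at zero, $\mathbb P(L_\Phi=0)=0$.

Finally, when $T_v>\sigma_0>2t_N$, Eq. (20) shows that $v_0\in C_0$ with conditional probability at least $1/2$. Hence $\mathbb Eg(L_\Phi)\ge\frac12\int g\psi_\Lambda\,dz$ for bounded, continuous, nondecreasing $g\ge0$. For large $\Lambda$ the measure $d\mathcal I$ is nonzero, because $\int\psi_\Lambda\,dz$ is close to 1. Also $\hat V\to\infty$ as $z\to\infty$. Thus $\psi_\Lambda(z)>0$ for almost every large $z$, and $L_\Phi$ has unbounded support.

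To summarize, parts (i) and (ii) of the theorem hold for the Poisson network.

## VI. SIMPLE NETWORKS AND FINITE DISORDER

From now on we keep only labels below $c$, and we take $\mathcal P$ to be empty if $u\not\to v$. We repeatedly use the fact that deleting nodes or links outside $\mathcal P$ does not change $\mathcal P$. All arguments apply to the undirected network too.

### A. Fixed number of nodes

Let $M_N$ be the network with Poisson links and exactly $N$ nodes. Couple it with the Poisson network, which has $n$ nodes, so that the smaller is an induced subnetwork of the larger.

By exchangeability, the probability that the min-max path of the larger network has at most $K\ell_N$ links and uses an extra node is at most $K\ell_N\,\mathbb E|n-N|/(N-2)=O(N^{-1/6})$.

The event $n\ge N$ is independent of $M_N$ and has probability tending to $1/2$. Applying the bound on this event shows that $\ell_\infty/\ell_N$ is tight in $M_N$ too. Applying it in both cases then shows that the two networks have the same $\mathcal P$ with high probability.

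### B. Removal of parallel links

We first bound the masses on $\mathcal P$ in $M_N$. Put $\kappa=\mathbb EX+\mathbb EY+1$. Let $\mathcal E_j$ be the event that $j$ is an interior node of $\mathcal P$, that $\ell_\infty\le K\ell_N$, and that $\sum_{i\ne j}(x_i+y_i)\le\kappa N$.

Condition on the network without $j$. Call a pair of links, one into $j$ and one out of $j$, *good* if $\mathcal E_j$ would hold were they the only links at $j$. The good pairs have total intensity $x_jy_jW$, where $W$ does not depend on $(x_j,y_j)$. The event $\mathcal E_j$ requires a good pair, and it occurs if the links at $j$ are exactly one good pair. Therefore

$$x_jy_jW\,e^{-c\kappa(x_j+y_j)}\le\mathbb P(\mathcal E_j\mid\text{network without }j,\ x_j,y_j)\le x_jy_jW.$$

For any $G\ge0$ it follows that

$$\sum_j\mathbb E[G(x_j,y_j);\mathcal E_j]\le C\int G\,d\pi\,\sum_j\mathbb P(\mathcal E_j)\le CK\ell_N\int G\,d\pi.$$

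For $G=1-e^{-\delta s_Nx}$ the right-hand side tends to $CK\delta^{\gamma_+}$. Hence $s_Nx(\mathcal P)$ is tight, and likewise $t_Ny(\mathcal P)$. By Eq. (3),

$$x(\mathcal P)\,y(\mathcal P)/N\to0\quad\text{in probability}.\tag{27}$$

A *bypass* is a path between two distinct nodes of $\mathcal P$ that uses no link of $\mathcal P$, and that either is a single link or has all its labels below $1/2$.

Condition on the masses, and apply the Mecke formula to the links of a candidate path $\Gamma$. The event that $\Gamma$ is the min-max path is decreasing in the remaining links, while the existence of a bypass is increasing. By the Harris–FKG inequality for Poisson processes [18], such events are negatively correlated. Counting paths, we see that given $\mathcal P=\Gamma$, a bypass exists with probability at most

$$\frac{x(\Gamma)y(\Gamma)}N\Big[c+\sum_{k\ge2}2^{-k}\Big(\frac1N\sum_ix_iy_i\Big)^{k-1}\Big].$$

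Since $N^{-1}\sum_i x_iy_i\to1$, Eq. (27) shows that with high probability there is no bypass.

Now keep one uniformly chosen link from each nonempty family of parallel links. The result is exactly the network of Sec. II A, with independent uniform labels, and the event $u\to v$ is unchanged. If there is no bypass, $\mathcal P$ survives. This completes the proof of (i) and (ii).

### C. Criterion for strong disorder

We use a threshold argument like that of the isolation lemma [19]. For $e\in\mathcal P$, let

$$r_e^*=\min\Big\{c,\ \min_{\mathcal P'\not\ni e}\ \max_{e'\in\mathcal P'\setminus\mathcal P}r_{e'}\Big\}.$$

With the other labels fixed, $e$ lies on the min-max path exactly when $r_e<r_e^*$, and the path is the same for all these values. Given the other labels and $e\in\mathcal P$, the label $r_e$ is therefore uniform on $(0,r_e^*)$. Hence

$$\mathbb E\Big[\sum_{e\in\mathcal P}e^{-a_N(r_e^*-r_e)}\,\mathbf 1\{r_e^*\ge\tfrac12\};\ \ell_\infty\le K\ell_N\Big]\le\frac{2K\ell_N}{a_N}\to0.$$

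If $r_e^*<1/2$ for some $e$, there is a bypass. So $\sum_{e\in\mathcal P}e^{-a_N(r_e^*-r_e)}<1$ with high probability.

On this event, take any $\mathcal P'\ne\mathcal P$, and let $r'$ be the largest label in $\mathcal P'\setminus\mathcal P$. Every $e\in\mathcal P\setminus\mathcal P'$ has $r_e^*\le r'$, so

$$\sum_{e\in\mathcal P\setminus\mathcal P'}\tau_e\le f_N(r')\sum_{e\in\mathcal P}e^{-a_N(r_e^*-r_e)}<f_N(r')\le\sum_{e\in\mathcal P'\setminus\mathcal P}\tau_e .$$

This proves (iii).

## VII. EXPONENTS FOR SCALE-FREE NETWORKS

Let $\mathbb P(X>x)\sim C_1x^{1-\lambda_{\rm out}}$ and $\mathbb P(Y>y)\sim C_2y^{1-\lambda_{\rm in}}$. Suppose that the marginals of $\pi$ have tails asymptotic to constant multiples of $x^{-\alpha_+}$ and $y^{-\alpha_-}$. Then $\varphi_\pm(s)\sim C_\pm s^{\min(1,\alpha_\pm)}$, with an extra factor $\ln(1/s)$ when $\alpha_\pm=1$ [16]. Thus $\gamma_\pm=\min(1,\alpha_\pm)$.

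*Independent masses.* Here $\alpha_+=\lambda_{\rm out}-2$ and $\alpha_-=\lambda_{\rm in}-2$. Since $\pi$ is a product measure, $\Phi=s^{\gamma_+}+t^{\gamma_-}$. The same $\Phi$ arises for any dependence if $\gamma_+=1$ or $\gamma_-=1$, because one coordinate of the subordinator is then deterministic.

*Fully correlated masses.* Let $Y\propto X^\rho$ with $\rho=(\lambda_{\rm out}-1)/(\lambda_{\rm in}-1)$. Then $\alpha_+=\lambda_{\rm out}-2-\rho$ and $\alpha_-=\alpha_+/\rho$, and we require $\alpha_+>0$. If both are below 1, then $t_Ns_N^{-\rho}$ converges, and $\Phi$ has the form $C\int_0^\infty(1-e^{-sx-C'tx^\rho})\,x^{-1-\alpha_+}dx$.

In both families, $1/\gamma_\pm$ agree with the order-parameter exponents of Ref. [10].

*Undirected networks.* Here $\gamma_\pm=\gamma=\min(1,\lambda-3)$ and $\Phi=(s+t)^\gamma$. At $\lambda=4$, Eq. (3) gives $\ell_N\asymp N^{1/3}(\ln N)^{-2/3}$, in place of the estimate $N^{1/3}/\ln N$ in Ref. [3].

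TABLE I. The exponent $\nu_{\rm opt}$. In each row $\ell_\infty/N^{\nu_{\rm opt}}$ has a nondegenerate limit law.

| Network | Range | $\nu_{\rm opt}$ |
|---|---|---|
| Directed, independent | $2<\lambda_{\rm in},\lambda_{\rm out}<3$ | $\big[1+\frac1{\lambda_{\rm in}-2}+\frac1{\lambda_{\rm out}-2}\big]^{-1}$ |
| Directed, independent | $2<\lambda_{\rm in}<3<\lambda_{\rm out}$ | $(\lambda_{\rm in}-2)/(2\lambda_{\rm in}-3)$ |
| Directed, independent | $\lambda_{\rm in},\lambda_{\rm out}>3$, or ER | $1/3$ |
| Directed, fully correlated | $0<\alpha_\pm<1$ | $1-\frac1{\lambda_{\rm in}-1}-\frac1{\lambda_{\rm out}-1}$ |
| Undirected | $3<\lambda<4$ | $(\lambda-3)/(\lambda-1)$ |
| Undirected | $\lambda>4$, or ER | $1/3$ |

Reversing all links exchanges $X$ and $Y$ and preserves min-max paths. Hence $\Phi(s,t)$ and $\Phi(t,s)$ give the same limit law, and the table is symmetric under exchanging "in" and "out".

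## VIII. SUMMARY

We proved that the optimal path in a directed rank-one network in strong disorder has length of order $\ell_N$, with the exponent (1). The two degree exponents do not determine $\nu_{\rm opt}$ by themselves, since the dependence between in- and out-degree also matters. The rescaled length converges to a law fixed by the single function $\Phi$. The same conclusions hold at finite disorder when $a\gg\ell_N$, and for typical MST distances in the undirected model.

The results concern the distribution for one typical pair of nodes. We have not proved convergence of the mean length. We have also not treated the configuration model, disorder strengths $a=O(\ell_N)$, or the case $\mathbb E[XY]=\infty$, which includes undirected networks with $2<\lambda<3$.
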